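\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\xind}{x-ind}
\DeclareMathOperator{\sind}{sim-ind}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Boundedly many subdivisions determine\\ the mapping index up to one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

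\begin{abstract}
Let $G$ be a nontrivial finite group. We prove that a number of barycentric subdivisions depending only on $G$ and $d$ brings the cross-index of every $d$-dimensional free $G$-complex to within one of its mapping index. In particular, the mapping index is computable up to an error of one for every finite group. Neither the error nor the dependence on $d$ can be removed. The last unit may cost a number of subdivisions linear in the size of the complex, and this order is exact for cyclic groups and odd index. Moreover, a complex of index one may have arbitrarily large cross-index after any prescribed number of subdivisions. This answers several questions of Bui, Daneshpajouh and Karasev. Finally, we show that the additivity of the cross-index under joins fails completely for the mapping index: for every $k$ there is a finite free $G$-complex of index $O(k)$ whose index does not change when it is joined with any complex of index at most $k$.
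\end{abstract}

\section{Introduction}

Many applications of topology to combinatorics end with a proof that some equivariant map does not exist; see~\cite{Mat}. The mapping index measures how much such an argument can give. Throughout, $G$ is a nontrivial finite group, and $E_nG$ is the join of $n+1$ copies of $G$. The \emph{mapping index} $\ind X$ of a free $G$-space $X$ is the least $n$ for which there is a $G$-map $X\to E_nG$. Since the definition ranges over all continuous maps, it is natural to ask how well a finite combinatorial search can replace it.

Two such searches are compared by Bui, Daneshpajouh and Karasev~\cite{BDK}. By a \emph{free $G$-complex} we mean a simplicial complex with a simplicial action of $G$ that is free on its realization. We write $\F(\K)$ for the face poset of $\K$ and $\Delta P$ for the order complex of a poset $P$, so that $\sd\K=\Delta\F(\K)$ is the barycentric subdivision. Let $Q_nG$ be the $G$-poset $G\times\{0,\dots,n\}$ in which $(g,i)\prec(h,j)$ whenever $i<j$.

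\begin{definition}[\cite{STZ,BD,BDK}]
The \emph{cross-index} $\xind P$ of a free $G$-poset is the least $n$ admitting an order-preserving $G$-map $P\to Q_nG$. The \emph{simplicial index} $\sind\K$ of a free $G$-complex is the least $n$ admitting a simplicial $G$-map $\K\to E_nG$.
\end{definition}

Put $x_r(\K)=\xind\F(\sd^r\K)$. It is shown in~\cite{BDK} that
\begin{equation}\label{eq:chain}
\sind\sd^r\K\ \ge\ x_r(\K)\ \ge\ \sind\sd^{r+1}\K\ \ge\ \ind\K .
\end{equation}
For finite $\K$, simplicial approximation gives $x_r(\K)=\ind\K$ for large $r$. It does not say how large.

\begin{question}[{\cite[Section 4]{BDK}}]\label{q:steps}
After how many subdivisions does $x_r(\K)$ reach $\ind\K$?
\end{question}

There is reason to expect a bad answer. The extension problem for maps into even-dimensional spheres is undecidable~\cite{CKMVW}, so in that problem the necessary number of subdivisions has no computable bound. Our main result says that, for the index, all but the last unit is gained after a \emph{constant} number of steps.

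\begin{theorem}\label{thm:main}
There is a computable function $\rho=\rho(G,d)$ such that every free $G$-complex $\K$ of dimension at most $d$, finite or infinite, satisfies
\[
\ind\K\ \le\ \xind\F(\sd^{\rho}\K)\ \le\ \ind\K+1 .
\]
\end{theorem}

The number $\rho$ does not depend on the size of $\K$, on its vertex degrees, or on its homotopy type. Thus two basic properties of the cross-index pass to the mapping index.

\begin{corollary}\label{cor:alg}
\begin{itemize}
\item[(a)] There is an algorithm which, given $G$ and a finite free $G$-complex $\K$, returns an integer $m$ with $\ind\K\in\{m-1,m\}$. For fixed $G$ and fixed dimension it runs in time $2^{O(N)}$, where $N$ is the number of simplices.
\item[(b)] If $\K$ is finite-dimensional and all its finite invariant subcomplexes have index at most $n$, then $\ind\K\le n+1$.
\end{itemize}
\end{corollary}

The closest earlier results are algorithmic. \v{C}adek, Kr\v{c}\'al and Vok\v{r}\'inek~\cite{CKV} decide whether $\ind\K\le n$ in the stable range $\dim\K\le 2n-1$. Vok\v{r}\'inek~\cite{Vok} decides the existence of equivariant maps to odd-dimensional spheres, and deduces that the $\Z_2$-index is computable up to one. These algorithms compute with Postnikov towers and do not give a number of subdivisions independent of $\K$. Also, a general finite group acts freely on no sphere.

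Next we show that the error in Theorem~\ref{thm:main} is necessary. For cyclic groups and odd index we obtain the exact worst-case order of growth in Question~\ref{q:steps}.

\begin{theorem}\label{thm:linear}
Let $N$ denote the number of simplices of a finite free $G$-complex $\K$.
\begin{itemize}
\item[(a)] For every $G$ and $n\ge1$ there are $c>0$ and arbitrarily large $(n+1)$-dimensional complexes $\K$, all $G$-homotopy equivalent to $E_nG$, such that $x_r(\K)=n+1$ for all $r\le cN$.
\item[(b)] For every cyclic $G$ and every $d$ there is $C$ such that $x_r(\K)=\ind\K$ whenever $\dim\K\le d$, the index of $\K$ is odd, and $r\ge CN$.
\end{itemize}
\end{theorem}

The dependence on the dimension is necessary too, even if one allows an arbitrary function of the index in place of $\ind\K+1$.

\begin{theorem}\label{thm:dimension}
For every $G$ and all $r,m\ge0$ there is a finite free $G$-complex $\K$ with $\ind\K=1$ and $x_r(\K)>m$.
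\end{theorem}

Matsushita~\cite{Mats} proved a result in the same spirit for the chromatic number and the box complex. For posets, \cite{BDK} realizes the pairs $(\ind\Delta P,\xind P)=(2n-1,3n-1)$. The following corollary answers \cite[Question~1]{BD}, together with its two variants in~\cite{BDK}, on connected posets and on the simplicial index.

\begin{corollary}\label{cor:pairs}
For every $G$ and all $1\le m\le n$ there are connected finite free $G$-posets $P$ and $P'$ with $\ind\Delta P=\ind\Delta P'=m$ and $\xind P=\sind\Delta P'=n$.
\end{corollary}

Our last result concerns joins. The cross-index satisfies $\xind(P*Q)=\xind P+\xind Q+1$ \cite{BDK}, and so does the homological $\Z_2$-index~\cite{DKV}. For the mapping index one only has
\[
\ind X\le\ind(X*Y)\le\ind X+\ind Y+1,
\]
and it is known that one suspension may fail to raise the $\Z_2$-index; see~\cite{CF,Cs}. We prove that the trivial lower bound is attained for every finite $Y$.

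\begin{theorem}\label{thm:join}
Let $p$ be a prime dividing $|G|$, and let $k\ge1$. There is a finite free $G$-complex $X$ with $\ind X\le 11p^3k$ such that
\[
\ind(X*Y)=\ind X
\]
for every free $G$-complex $Y$ of index at most $k$.
\end{theorem}

For $G=\Z_2$, the index of $X$ thus stays constant under $k+1$ consecutive suspensions. Taking $Y=E_kG$ shows that any such $X$ has index at least $k$, so the linear order is optimal.

Let us indicate the methods and their origins. For Theorem~\ref{thm:main} we place a space with finite homotopy groups between $E_nG$ and $E_{n+1}G$. Its minimal simplicial model is a finite target that serves all complexes at once. That finite homotopy groups lead to uniform bounds is a known principle of quantitative topology; see Ferry and Weinberger~\cite{FW}. Theorem~\ref{thm:linear}(b) also uses reduction modulo a large integer, as in~\cite{Vok}, and rounding of real cochains, as in~\cite{CDMW}. Theorem~\ref{thm:dimension} comes from a Ramsey-type argument. Theorem~\ref{thm:join} rests on a Hopf invariant that vanishes after suspension, the mechanism behind Iwase's counterexamples to Ganea's conjecture~\cite{Iw}.

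\section{Preliminary Observations}

\subsection{Equivariant maps and induction}

We use two elementary facts without further comment. First, a free $G$-CW complex of dimension at most $n$ has a $G$-map to every $(n-1)$-connected $G$-space. If its dimension is less than $n$, any two such maps are $G$-homotopic.

Second, let $\Gamma$ be a nontrivial subgroup of $G$ and let $\K$ be a free $\Gamma$-complex. Then the $G$-complex $G\times_\Gamma\K$ has the same mapping index and simplicial index as the $\Gamma$-complex $\K$. Indeed, there are maps of $\Gamma$-sets in both directions between $\Gamma$ and $G$, and hence simplicial $\Gamma$-maps in both directions between $E_n\Gamma$ and $E_nG$.

\subsection{Maps that use finitely many simplices}

We regard $\sd\K$ also as a simplicial set, namely the nerve of $\F(\K)$. We need the following standard facts~\cite{May}.
\begin{itemize}
\item Every connected space is weakly equivalent to a minimal Kan complex. This complex has one vertex, and at most $|\pi_i|$ of its $i$-simplices have a given boundary. So if $\pi_1,\dots,\pi_j$ are finite, it has finitely many simplices of dimension at most $j$.
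\item Every Kan fibration over a connected base is equivalent to a minimal one, which is a fibre bundle whose fibre is a minimal Kan complex.
\item Let $A$ and $T$ be simplicial sets with free $G$-actions, where $T$ is Kan. If there is a $G$-map $|A|\to|T|$, then there is a simplicial $G$-map $A\to T$. To see this, deform the map of quotients to a simplicial map and lift the homotopy.
\end{itemize}

Let $T$ be a simplicial set with a free $G$-action, and let $S$ be a finite invariant set of its simplices, closed under faces. We denote by $U(S)$ the finite $\Delta$-complex with one cell for each member of $S$, degenerate or not. For $u\ge2$, the subdivision $\sd^uU(S)$ is a free $G$-complex.

\begin{lemma}\label{lem:finite}
\begin{itemize}
\item[(a)] If $\ind|T|\le m$, then there is a simplicial $G$-map $\sd^uU(S)\to E_mG$ for some $u\ge2$.
\item[(b)] Suppose that such a map exists. Then $x_{u+1}(\K)\le m$ for every $\K$ that admits a simplicial $G$-map $\sd\K\to T$ taking all nondegenerate simplices into $S$.
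\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply equivariant simplicial approximation to $|U(S)|\to|T|\to E_mG$. In (b) we have a map of $\Delta$-complexes $\sd\K\to U(S)$. It induces a simplicial $G$-map $\sd^{u+1}\K\to\sd^uU(S)$, and \eqref{eq:chain} applies.
\end{proof}

\subsection{Iterated loop spaces of spheres}

The next statement is needed only for Theorem~\ref{thm:join}. We write $\beta$ for the Bockstein and $P^q_*$ for the dual Steenrod power, which lowers degree by $2q(p-1)$. For $p=2$, $P^q_*$ means $Sq^{2q}_*$.

\begin{proposition}[{\cite[Parts I and III]{CLM}}]\label{prop:loops}
Let $a\ge2$ and $b\ge0$. In degrees below $2(p+1)a-3$, a basis of $\widetilde H_*(\Omega^{2b}S^{2a+2b-1};\mathbb F_p)$ is given by a class $\iota$ of degree $2a-1$ and classes
\[
v_j,\quad u_j=\beta v_j\qquad(a\le j<a+b),\qquad \deg v_j=2a-1+2j(p-1).
\]
The suspension maps, which increase $b$, preserve these classes. For $j-q\ge a$, the Nishida relations give
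\[
P^q_*v_j=\pm\binom{(p-1)(j-q)}{q}v_{j-q},\qquad
P^q_*u_j=\pm\binom{(p-1)(j-q)-1}{q}u_{j-q}.
\]
\end{proposition}

In terms of Dyer--Lashof operations, $v_j=Q^j\iota$ for odd $p$. For $p=2$ we have $v_j=Q^{2j}\iota$ and $u_j=Q^{2j-1}\iota$.

\section{Proofs of the Main Results}

\subsection{A finite target for all complexes of a given index}

The homotopy groups of $E_{n+1}G$ are not all finite. We make them finite, one at a time, and lose only one degree of connectivity in total.

\begin{lemma}\label{lem:pi-finite}
Let $1\le n\le d$. There are a connected CW complex $W$ with $\pi_iW$ finite for $i\le d+1$ and an $n$-connected map $W\to E_{n+1}G/G$.
\end{lemma}

\begin{proof}
The space $E_{n+1}G/G$ has finitely generated homotopy groups, which are finite in degrees at most $n$. Suppose that $j\ge n+1$ and that $V$ is a connected CW complex with finitely generated homotopy groups, finite in degrees below $j$. We construct a $(j-1)$-connected map $V'\to V$ such that $V'$ has the same properties with $j+1$ in place of $j$. Doing so for $j=n+1,\dots,d+1$ proves the lemma.

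Put $\pi=\pi_1V$, and let $A$ be the $\pi$-module $\pi_jV/\text{torsion}$. Let $V\to P$ be the $(j-1)$-st Postnikov section. Its Serre spectral sequence, with local coefficients, gives an exact sequence
\[
H^j(V;A)\longrightarrow\Hom_\pi(\pi_jV,A)\longrightarrow H^{j+1}(P;A).
\]
All homotopy groups of $P$ are finite. Hence $P$ has finite type, and its universal cover is finite-sheeted and rationally acyclic~\cite{Se}. By transfer, the last group in the sequence is finite. So some class $\alpha\in H^j(V;A)$ maps to $\ell$ times the projection $\pi_jV\to A$, where $\ell\ge1$.

Represent $\alpha$ by a map $V\to E\pi\times_\pi K(A,j)$ over $B\pi$. Let $V'$ be a CW model of the homotopy pullback of the zero section along this map. The homotopy fibre of $V'\to V$ is $K(A,j-1)$, and we get an exact sequence
\[
0\to\pi_jV'\to\pi_jV\to A\to\pi_{j-1}V'\to\pi_{j-1}V\to1 .
\]
Here $\pi_jV\to A$ is, up to sign, $\ell$ times the projection, so its kernel and cokernel are finite. Thus $\pi_jV'$ and $\pi_{j-1}V'$ are finite, and the other homotopy groups are unchanged.
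\end{proof}

To make $\rho$ computable, we record what we need from $W$ as finite data.

\begin{definition}
Let $1\le n\le d$. An \emph{$(n,d)$-certificate} consists of:
\begin{itemize}
\item[(i)] a finite simplicial set $T$ with a free $G$-action, in which every horn $\Lambda^i_j\to T$ with $i\le d+1$ has a filler;
\item[(ii)] a simplicial $G$-map from the nerve of $Q_nG$ to $T$;
\item[(iii)] an integer $u\ge2$ and a simplicial $G$-map $\sd^uU(S)\to E_{n+1}G$, where $S$ is the set of all simplices of $T$ of dimension at most $d$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:cert}
An $(n,d)$-certificate exists. For any such certificate, every free $G$-complex $\K$ with $\dim\K\le d$ and $\ind\K\le n$ satisfies $x_{u+1}(\K)\le n+1$.
\end{proposition}

\begin{proof}
Let $M$ be a minimal Kan complex for the space $W$ of Lemma~\ref{lem:pi-finite}. Let $\widetilde M\to M$ be the principal $G$-covering pulled back from $E_{n+1}G\to E_{n+1}G/G$. Then $\widetilde M$ is an $(n-1)$-connected Kan complex of index at most $n+1$. Its $(d+1)$-skeleton $T$ is finite and satisfies (i). By connectivity there is a $G$-map $E_nG=|\Delta Q_nG|\to|\widetilde M|$, and making it simplicial gives (ii). Lemma~\ref{lem:finite}(a) gives (iii).

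Now take any certificate. Attach to $T$ a filler for every horn $\Lambda^i_j\to T$ with $i\ge d+2$, and repeat this countably many times. Call the result $T^+$. The group $G$ acts freely on it, and no simplex of dimension at most $d$ has been added. A horn $\Lambda^i_j\to T^+$ with $i\le d+1$ therefore lies in $T$ and has a filler there. So $T^+$ is a Kan complex.

If $\ind\K\le n$, then (ii) gives a $G$-map $|\K|\to E_nG\to|T^+|$, and hence a simplicial $G$-map $\sd\K\to T^+$. Since $\dim\K\le d$, this map takes all nondegenerate simplices into $S$. Lemma~\ref{lem:finite}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whether given finite data form a certificate can be checked mechanically. So, by Proposition~\ref{prop:cert}, an exhaustive search finds an $(n,d)$-certificate for each $n=1,\dots,d$. Let $\rho$ be the largest of the resulting numbers $u+1$, with $\rho=0$ if $d=0$.

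Let $n=\ind\K$, so that $n\le d$. If $n=0$, a $G$-map $|\K|\to G$ is constant on components, and $x_0(\K)=0$. Otherwise Proposition~\ref{prop:cert} and \eqref{eq:chain} give $n\le x_\rho(\K)\le n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
For (a), compute $m=x_\rho(\K)$ by trying all maps $\F(\sd^\rho\K)\to Q_{d+1}G$, where $d=\dim\K$. For fixed $G$ and $d$ the source has $O(N)$ elements. In (b), Theorem~\ref{thm:main} shows that every finite invariant subposet of $\F(\sd^\rho\K)$ has cross-index at most $n+1$. The cross-index of a free $G$-poset is the supremum over such subposets \cite[Section~2.2]{BDK}. Hence $\ind\K\le x_\rho(\K)\le n+1$.
\end{proof}

\subsection{The cost of the last unit}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(a)]
Put $E=E_nG$. Every $G$-map $E\to E$ is nonzero on $H_n(E;\Z)$. Indeed, otherwise its Lefschetz number would be $1$, whereas the traces on the free $\Z G$-modules of chains are divisible by $|G|$; this is Dold's argument~\cite{Do}. The group $H_n(E;\Z)$ is generated by the classes of the octahedral spheres $\Sigma\subset E$, obtained by choosing two points in each factor of the join.

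Fix a finite $(n+1)$-dimensional complex $R$ containing two disjoint octahedral $n$-spheres $\Sigma_0,\Sigma_1$ as full subcomplexes, such that $R$ deformation retracts to $\Sigma_1$ and $[\Sigma_0]=2[\Sigma_1]$. A suitably triangulated mapping cylinder of a map of degree two will do. Glue $j$ copies of $R$ in a row, the end $\Sigma_1$ of each to the end $\Sigma_0$ of the next. For each octahedral sphere $\Sigma\subset E$, attach a free $G$-orbit of such telescopes to $E$, the last sphere of the $g$-th telescope being identified with $g\Sigma$. The resulting free $G$-complex $\K$ has $N=\Theta(j)$ simplices and deformation retracts equivariantly to $E$.

Suppose that $x_r(\K)\le n$, so there is a simplicial $G$-map $f\colon\sd^{r+1}\K\to E$. Choose $\Sigma$ with $f_*[\Sigma]\ne0$, and let $\Sigma'$ be the free end of its telescope. Then $f_*[\Sigma']=\pm2^jf_*[\Sigma]$. As $\dim E=n$, this is an equality of simplicial cycles, so some coefficient of $f_*[\Sigma']$ has absolute value at least $2^j$. Counting the $n$-simplices of $\sd^{r+1}\Sigma'$ gives
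\[
2^j\le 2^{n+1}\bigl((n+1)!\bigr)^{r+1}.
\]
For large $j$ this forces $r>cN$, with $c>0$ depending only on $G$ and $n$. Finally, $x_r(\K)\le n+1$ for all $r$, because the cross-index is at most the height~\cite[Section~2.2]{BDK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
Fix an odd $n\le d$. All implied constants depend only on $G$ and $d$. The cyclic group $G$ acts freely on $S^n$ by complex scalars, and there are $G$-maps both ways between $S^n$ and $E_nG$.

Let $BG$ be the nerve of $G$. Let $e$ be an integral $(n+1)$-cocycle on $BG$ representing the Euler class of this action; all cochains are normalized. For $R=\Z$ or $R=\Z/D$, let $P_R\to BG$ be the standard principal $K(R,n)$-fibration defined by $e$. A simplicial map $B\to P_R$ is a pair
\[
(z,c),\qquad z\colon B\to BG,\quad c\in C^n(B;R),\quad\delta c=z^*e .
\]
The first Moore--Postnikov stage of $S^n/G\to BG$ is $P_\Z$. Let $M\to P_\Z$ be a minimal fibration modelling $S^n/G\to P_\Z$. The homotopy groups of its fibre are the groups $\pi_iS^n$ with $i>n$. They are finite because $n$ is odd~\cite{Se}, and $G$ acts trivially on them. In particular, every simplex of $P_\Z$ has finitely many preimages in $M$.

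\smallskip
\emph{Step 1. There is $D$ such that, for $\dim B\le d$, the existence of a lift of $(z,c)$ to $M$ depends only on $z$ and on $c$ modulo $D$.} It suffices to show that each finite stage $M'$ of the Moore--Postnikov tower of $M\to P_\Z$ is a homotopy pullback from some $P_{\Z/D}$. Suppose this is known for $M'$. For each multiple $D'$ of $D$, let $M'_{D'}$ be the induced space over $P_{\Z/D'}$. The homotopy fibre of $M'\to M'_{D'}$ is $K(D'\Z,n)$.

Multiplication by a prime $p$ on $K(\Z,n)$ kills reduced mod $p$ cohomology, since the latter is generated by the fundamental class under products and Steenrod operations. It follows that $\varinjlim_{D'}\widetilde H^*(K(D'\Z,n);A)=0$ for every finite abelian group $A$. The Serre spectral sequence now gives $\varinjlim_{D'}H^*(M'_{D'};A)=H^*(M';A)$. So the next $k$-invariant comes from some $M'_{D'}$, which is the induction step.

\smallskip
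\emph{Step 2. A cochain of exponential size.} Let $\ind\K=n$, and write $B_t$ for the simplicial set $(\sd^{t+1}\K)/G$. A $G$-map $\K\to S^n$ gives a map $(z,c)\colon B_0\to P_\Z$ that lifts to $M$, where $z$ classifies the covering of $B_0$. Write $c=c_0+Dy$ with $0\le c_0<D$. Then $y$ is an integral solution of
\[
\delta y=(z^*e-\delta c_0)/D .
\]
This system has $O(N)$ equations and unknowns, and the rows of its augmented matrix have bounded length. By Hadamard's inequality its minors are at most $2^{O(N)}$. A solvable system in $\nu$ integral unknowns has a solution bounded by $\nu+1$ times the largest such minor \cite[Theorem~17.1]{Sch}. By Step~1 we may replace $y$ with this solution, and so assume that $\|c\|_\infty\le2^{O(N)}$.

\smallskip
\emph{Step 3. A bounded cochain.} Fix a real cochain $\eta$ on $BG$ with $\delta\eta=e$. Then $a=c-z^*\eta$ is a real cocycle of norm at most $2^{O(N)}$. Integrating its Whitney form over the $n$-simplices of $B_t$ gives a cocycle $\omega$ on $B_t$. Each subdivision multiplies the mesh by at most $d/(d+1)$, so $\|\omega\|_\infty\le1$ for some $t=O(N)$.

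Let $\lambda\colon B_t\to B_0$ be the iterated last vertex map, whose realization is homotopic to the identity. Then $\lambda^*a=\omega+\delta h$ for a real cochain $h$. The integral cochain
\[
c'=\lambda^*c-\delta\lfloor h\rfloor=\lambda^*z^*\eta+\omega+\delta(h-\lfloor h\rfloor)
\]
has norm $O(1)$. It differs from $\lambda^*c$ by an integral coboundary, so the map $(z\lambda,c')$ is homotopic to $(z,c)\circ\lambda$ and lifts to $M$. Since $c'$ is bounded, the lift takes the nondegenerate simplices of $B_t$ into a finite set that does not depend on $\K$. Apply Lemma~\ref{lem:finite} to the $G$-covering of $M$, which has index $n$, and to the complex $\sd^t\K$. We obtain $x_{t+O(1)}(\K)\le n$.
\end{proof}

\subsection{The dependence on the dimension}

Let $\Gamma=\Z/p$ be a subgroup of $G$ of prime order, and let $\Z$ act on $E_m\Gamma$ through $\Gamma$. Let $\mathcal A$ be the simplicial complex of all finite subsets of $\Z$, on which $\Z$ acts by translations. We show that subdividing $\mathcal A$ never helps.

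\begin{lemma}\label{lem:ramsey}
For all $r,m\ge0$, there is no simplicial $\Z$-map $\sd^r\mathcal A\to E_m\Gamma$.
\end{lemma}

\begin{proof}
For $r=0$, the adjacent vertices $0$ and $1$ would go to distinct vertices of one orbit, and these are not adjacent. It remains to turn a simplicial $\Z$-map $\Phi\colon\sd^{r+1}\mathcal A\to E_m\Gamma$ into one defined on $\sd^r\mathcal A$.

Let $\sigma=\{a_0<\dots<a_l\}$ be a simplex of $\mathcal A$. If the natural numbers $n_0<\dots<n_l$ are far enough apart, then the integer intervals $[a_i-n_i,a_i+n_i]$ form a strictly increasing chain. This chain is an ordered $l$-simplex of $\sd\mathcal A$. Restricting $\Phi$ to it gives a simplicial map
\[
\Phi_{\sigma;n_0,\dots,n_l}\colon\sd^r\Delta^l\to E_m\Gamma ,
\]
where $\Delta^l$ is the standard simplex. There are only finitely many simplicial maps between these two complexes. So, for a fixed nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, we may define
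\[
\Psi_\sigma=\lim_{n_0\to\mathcal U}\ \lim_{n_1\to\mathcal U}\cdots\lim_{n_l\to\mathcal U}\Phi_{\sigma;n_0,\dots,n_l}.
\]
The restriction of $\Phi_{\sigma;n_0,\dots,n_l}$ to the $i$-th face is the map obtained by omitting $a_i$ and $n_i$. Hence the restriction of $\Psi_\sigma$ to that face is $\Psi_{\sigma\setminus\{a_i\}}$, and the maps $\Psi_\sigma$ glue to a simplicial map $\sd^r\mathcal A\to E_m\Gamma$. It is equivariant, since a translation of $\sigma$ preserves the order of its vertices and translates all the intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $\mathcal A_L\subset\mathcal A$ consist of the sets of diameter at most $L$. It has finitely many orbits of simplices. By Lemma~\ref{lem:ramsey} and K\H{o}nig's lemma, for some $L$ there is no simplicial $\Z$-map $\sd^{r+3}\mathcal A_L\to E_m\Gamma$.

The quotient $\mathcal A_L/p\Z$ is a finite $\Delta$-complex with a free $\Gamma$-action. Thus $\K_0=\sd^2(\mathcal A_L/p\Z)$ is a finite free $\Gamma$-complex with $\sind\sd^{r+1}\K_0>m$. The inclusion $\Z\subset\mathbb R$ extends affinely to $|\mathcal A_L|$ and induces a $\Gamma$-map from $|\K_0|$ to the circle $\mathbb R/p\Z$. So $\ind\K_0\le1$. The complex $\K=G\times_\Gamma\K_0$ therefore has $x_r(\K)>m$ and $\ind\K\le1$. Its index is not zero, since that would give $x_r(\K)=0$.
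\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Take a finite $\K$ with $\ind\K=1$ and $x_1(\K)\ge n$. By \eqref{eq:chain}, both $\xind\F(\K)$ and $\sind\Delta\F(\K)$ are at least $n$. Delete orbits of maximal elements from $\F(\K)$ one at a time. Each deletion lowers either invariant by at most one, because the deleted orbit can be given a new top value. So each invariant takes the value $n$ at some moment, while the mapping index stays at most $1$. Taking the disjoint union with $Q_mG$ makes the mapping index equal to $m$ and keeps the value $n$.

To make the poset connected, add for each ordered pair $(x,y)$ of distinct minimal elements a fence $x\prec z_1\succ z_2\prec z_3\succ z_4\prec z_5\succ y$ of new elements. These fences are permuted freely and only add arcs to the order complex. For $j\ge1$, order-preserving maps to $Q_jG$ extend over them, and so do simplicial and continuous maps to $E_jG$. Hence none of the three indices changes.
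\end{proof}

\subsection{Joins that do not raise the index}

We turn to Theorem~\ref{thm:join}. In this subsection $\Gamma=\Z/p$, coefficients are in $\mathbb F_p$ unless stated otherwise, and $H^*_\Gamma$ is Borel cohomology. Put $w=2pk$, let $q$ be the least power of $p$ exceeding $w$, and set
\[
t=(2p+1)q,\qquad s=t-k,\qquad d=2pt-2,\qquad m=2ps-2=d-w .
\]
Write $S_j=S^{2j-1}$ and $D_j$ for the unit sphere and the unit ball of $\C^j$, on which $\Gamma$ acts by scalars. The main step is the following.

\begin{proposition}\label{prop:core}
There is a finite free $\Gamma$-CW complex $X$ that has a $\Gamma$-map $X*S_{k+1}\to S_{t+1}$ and no $\Gamma$-map $X\to S_t$.
\end{proposition}

We obtain $X$ by approximating a mapping space. Let $F$ be the space of maps $\varphi\colon D_1\to S_{t+1}$ with $\varphi(z)=(0,z)$ for $|z|=1$. Embed $S_t$ in $F$ by
\begin{equation}\label{eq:embed}
x\longmapsto\Bigl(z\mapsto\bigl(\sqrt{1-|z|^2}\,x,\ z\bigr)\Bigr).
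\end{equation}
Let $Z$ be the space of maps $\psi\colon D_k\to F$ with $\psi(z)=(0,z)\in S_t$ for $|z|=1$. Let $Z'\subset Z$ consist of the maps with image in $S_t$. Formula~\eqref{eq:embed} also embeds $S_s$ in $Z'$. The circle acts on all these spaces by conjugation, so its subgroup $\Gamma$ acts trivially on their homology. If we forget the action, the inclusions $S_t\subset F$ and $S_s\subset Z'\subset Z$ become the suspension maps
\[
S^{2t-1}\to\Omega^2S^{2t+1},\qquad
S^{2s-1}\to\Omega^{2k}S^{2t-1}\to\Omega^{2k+2}S^{2t+1}.
\]
The quotient map $D_k\times D_1\to D_{k+1}$, $(z,z')\mapsto(\sqrt{1-|z'|^2}\,z,z')$, identifies $Z$ with the space of maps $D_{k+1}\to S_{t+1}$ that extend the inclusion of $S_{k+1}$ in the last coordinates. Therefore any $\Gamma$-map $X\to Z$ gives a $\Gamma$-map $X*S_{k+1}\to S_{t+1}$.

By Proposition~\ref{prop:loops}, the homology of $(F,S_t)$ begins in degree $d$, with one class. So $H^d_\Gamma(F,S_t)\cong H^d(F,S_t)\cong\mathbb F_p$. Let $\theta$ be a generator; it will serve as our Hopf invariant. Let $\ev_0\colon(Z,S_s)\to(F,S_t)$ be evaluation at $0\in D_k$.

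\begin{lemma}\label{lem:nonzero}
The class $\ev_0^*\theta\in H^d_\Gamma(Z,S_s)$ is nonzero.
\end{lemma}

\begin{proof}
Evaluation is a $\Gamma$-map of pairs $\ev\colon(D_k,S_k)\times(Z,Z')\to(F,S_t)$. By the Thom isomorphism, $\ev^*\theta$ is the product of the Thom class of $\C^k$ and a class $y\in H^{e}_\Gamma(Z,Z')$, where $e=d-2k$. Hence $\ev_0^*\theta$ is the image of $c^ky$, where $c\in H^2(B\Gamma)$ is the Euler class of $\C$.

We first check that $y$ is nonzero in ordinary cohomology. By the relative Hurewicz theorem modulo torsion prime to $p$ \cite{Se}, there is a map $\alpha\colon D_k\times D^e\to F$ that sends the boundary to $S_t$ and pulls $\theta$ back nontrivially. All maps $S_k\times D^e\to S_t$ are homotopic, since $k<t$. So we may assume that $\alpha(z,\xi)=(0,z)$ for $z\in S_k$. The adjoint of $\alpha$ is then a map $(D^e,\partial D^e)\to(Z,Z')$ that pulls $y$ back nontrivially.

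We have $d<2(p+1)s-3$, so Proposition~\ref{prop:loops} describes $Z'$ and $Z$ in all degrees up to $d$. In this range the homology of $Z'$ injects into that of $Z$. Hence the image $\bar y\in H^e(Z,S_s)$ of $y$ is nonzero. The classes $u_t$ and $v_t$ of $Z$ have degrees $e$ and $e+1$. Thus $\beta\bar y$ spans $H^{e+1}(Z,S_s)$, and $H^j(Z,S_s)=0$ for $e+2\le j\le d$.

Consider the spectral sequence
\[
H^i(B\Gamma)\otimes H^j(Z,S_s)\ \Longrightarrow\ H^{i+j}_\Gamma(Z,S_s).
\]
The image of $c^ky$ is represented by $c^k\otimes\bar y\ne0$. A differential hitting this element must start in a row $j$ with $e<j<d$, so in the row $j=e+1$. That row consists of permanent cycles, because $\beta\bar y$ extends to the equivariant class $\beta y$. So the element survives.
\end{proof}

Lemma~\ref{lem:nonzero} obstructs the deformation of one particular map into $S_t$. The next lemma will allow us to exclude all maps. For a fibration $E\to A$ with a chosen section, we identify $A$ with the image of the section.

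\begin{lemma}\label{lem:zero}
Let $A$ be a CW complex of dimension at most $w$. Let $E'\to E$ be a section-preserving map of fibrations with sections over $A$. If $E$ has fibre $F$ and the fibres of $E'$ are $(m-1)$-connected, then $H_d(E',A)\to H_d(E,A)$ is zero.
\end{lemma}

\begin{proof}
Let $L'\to L$ be obtained by taking $4q$-fold loop spaces in each fibre, and put $d'=d-4q$. Filter all pairs by the skeleta of $A$. The homology of the $i$-th layer is a sum of copies of the reduced homology of the fibre, shifted by $i$. This identification respects Steenrod operations and homology suspension.

For an $(m-1)$-connected space $F'$, the homology suspension $\widetilde H_{j-4q}(\Omega^{4q}F')\to\widetilde H_j(F')$ is bijective for $j\le2m-4q-2$, and in particular for $j\le d$. By the four lemma, $H_{d'}(L',A)\to H_d(E',A)$ is onto. So it suffices to show that $H_{d'}(L',A)\to H_{d'}(L,A)$ is zero.

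The homology of $(L',A)$ vanishes below degree $m-4q=d'-w$, and $2q(p-1)>w$. Hence $P^q_*$ is zero on $H_{d'}(L',A)$. We finish by showing that $P^q_*$ is injective on $H_{d'}(L,A)$.

The fibre of $L$ is $\Omega^{4q+2}S^{2t+1}$. Proposition~\ref{prop:loops} applies with $a=t-2q$ and $b=2q+1$; here $\deg u_t=d'<2(p+1)a-3$. The basis elements with degrees in $[d'-w,d']$ are $u_{t-i}$ for $i\ge0$ and $v_{t-i}$ for $i\ge1$, where $(p-1)i\le w/2$. For these $i$ we have $t-i-q\ge a$. Since $t-q=2pq$, the coefficients in the Nishida relations have the form
\[
\pm\binom{2p(p-1)q-h}{q},\qquad 1\le h\le q .
\]
The base $p$ digit of the upper entry in the position of $q$ is $p-1$. By Lucas' theorem these coefficients are nonzero. So $P^q_*$ is an isomorphism on the reduced homology of the fibre in each source degree from $d'-w$ to $d'$. Consequently it is injective in degree $d'$ on the layers $0,\dots,w$, and surjective from degree $d'+1$ on the layers $1,\dots,w$. Induction over the skeleta, using the four lemma, gives injectivity on $H_{d'}(L,A)$.
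\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The spaces $S_s$ and $Z$ are $2$-connected and of finite type, and $H_i(Z,S_s;\Z_{(p)})=0$ for $i<m$. Start with $X=S_s$. For $j=m,\dots,d$ in turn, the Hurewicz theorem identifies $H_j(Z,X;\Z_{(p)})$ with $\pi_j(Z,X)\otimes\Z_{(p)}$, and we attach free cells $\Gamma\times D^j$ along finitely many generators. We get a finite free $\Gamma$-CW complex $X$ and a $\Gamma$-map $X\to Z$ with $H_i(Z,X)=0$ for $i\le d$. All cells of $X\setminus S_s$ have dimension at least $m$.

As noted above, there is a $\Gamma$-map $X*S_{k+1}\to S_{t+1}$. Let $f\colon X\to F$ be the composite of $X\to Z$ with $\ev_0$. Since $H^d_\Gamma(Z,X)=0$, Lemma~\ref{lem:nonzero} gives
\[
0\ne f^*\theta\in H^d(B,B_0),\qquad\text{where } B=X/\Gamma,\quad B_0=S_s/\Gamma .
\]

Suppose that $g\colon X\to S_t$ is a $\Gamma$-map. As $s<t$, we may deform $g$ so that it agrees with $f$ on $S_s$. Then $g$ and $f$ are sections of the bundle $E=X\times_\Gamma F\to B$ that agree over $B_0$. Together they define a map $B\cup_{B_0}B\to E$. Factor it as a cofibration $B\cup_{B_0}B\to E'$ that is a homotopy equivalence, followed by a fibration $E'\to E$. Then $E'\to B$ is a fibration. The first copy of $B$ is a section of it and maps to the section $g$ of $E$. The pair $(E',B)$ is $(m-1)$-connected, and hence so are the fibres of $E'\to B$.

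Because $g$ takes values in $S_t$, the class $\theta$ defines a class in $H^d(E,B)$. Its pullback to $H^d(E',B)\cong H^d(B,B_0)$ is $f^*\theta$. Let $A$ be the $w$-skeleton of $B$. The restriction $H^d(E',B)\to H^d(E'|_A,A)$ is injective, since the remaining layers have cohomology only in degrees at least $w+1+m>d$. But the restricted class is zero by Lemma~\ref{lem:zero}. This contradicts $f^*\theta\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Regard $\Gamma$ as a subgroup of $G$. Replace the complex $X$ of Proposition~\ref{prop:core} by a $\Gamma$-homotopy equivalent finite simplicial complex, and put $X_1=G\times_\Gamma X$. Since $E_{2t-1}\Gamma$ maps to $S_t$, we have $\ind X_1\ge2t$.

The complex $J=E_kG*E_kG$ has dimension $2k+1$, so there are $\Gamma$-maps
\[
X*J\to X*S_{k+1}\to S_{t+1}\to E_{2t+1}G .
\]
Since $k<t$, after a $\Gamma$-homotopy the composite restricts on $J$ to the standard inclusion, which is a $G$-map. The complex $X_1*J$ is the union of the translates of $X*J$, glued along $J$. So the composite extends to a $G$-map $X_1*J\to E_{2t+1}G$. With $X_2=X_1*E_kG$ we obtain
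\[
2t\le\ind X_1\le\ind X_2\le\ind(X_2*E_kG)\le2t+1 .
\]
Hence $\ind(X_i*E_kG)=\ind X_i$ for $i=1$ or $i=2$. If $\ind Y\le k$, there are $G$-maps $X_i\to X_i*Y\to X_i*E_kG$, so $\ind(X_i*Y)=\ind X_i$. Finally $q\le pw=2p^2k$, and therefore $2t+1\le4p^2(2p+1)k+1\le11p^3k$.
\end{proof}

\section{Open Problems}

Our proof of Theorem~\ref{thm:main} finds $\rho$ by a search, and our proof of Theorem~\ref{thm:dimension} uses compactness. Neither gives an explicit rate.

\begin{question}
How fast does the least admissible value of $\rho(G,d)$ tend to infinity with $d$? Is it bounded by a polynomial in $d$?
\end{question}

In Theorem~\ref{thm:join} the index of $X$ exceeds that of $Y$ by a constant factor. We do not know the best factor.

\begin{question}
Is there, for every $k$, a finite free $\Z_2$-complex $X$ with $\ind(X*S^k)=\ind X\le k+O(1)$?
\end{question}

\end{document}
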